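\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Av}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
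\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Double Commutant of the Toeplitz Algebra]{The Double Commutant of the Hardy Space Toeplitz Algebra in the Calkin Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the operators on the Hardy space of the circle, or of the unit sphere in $\CC^n$, that commute modulo compact operators with every Toeplitz operator with symbol in $QC=VMO\cap L^\infty$. They form the double commutant of the Toeplitz algebra in the Calkin algebra, which Xia showed to be strictly larger than the Toeplitz algebra. An operator $A$ belongs to this class if and only if it essentially commutes with the coordinate shifts and $Af$ is dominated by a multiple of the Hardy--Littlewood maximal function of $f$, up to an error that is uniformly small in $L^2$. This follows from an exact formula for the largest essential norm of the commutators of $A$. We also show that the double commutant contains a projection at distance $1/2$ from the $C^*$-algebra generated by all Calder\'on--Zygmund operators, that it satisfies no distance formula, and that there is a non-inner derivation from $QC$ into the Calkin algebra.
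\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The purpose of this article is to describe the second essential commutant of the Toeplitz algebra. Let $\Sph$ be the unit sphere of $\CC^n$, $n\geq1$, with normalized surface measure $\mu$, and let $P$ be the orthogonal projection of $L^2$ onto the Hardy space $H^2$. The Toeplitz algebra $\cT$ is the $C^*$-algebra generated by the operators $T_bf=P(bf)$ on $H^2$, with $b\in L^\infty$. Davidson \cite{D} proved for $n=1$ that the operators commuting with $\cT$ modulo compact operators are the compact perturbations of the $T_b$ with $b\in QC=VMO\cap L^\infty$; see \cite{DiS,DEE} for the sphere. The double commutant of $\cT$ in the Calkin algebra is therefore the image of
$$\cE=\{A\in\cB(H^2):[A,T_b]\text{ is compact for every }b\in QC\}.$$

We address three questions about this algebra. Which operators belong to $\cE$? Can they be approximated in norm by operators built from singular integrals? Must an operator that almost commutes with $QC$ in the Calkin algebra be close to $\cE$? We answer the first with a necessary and sufficient condition on the size of $Af$, and we show that the answer to the other two is no.

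The first question arises directly from Davidson's theorem of 1977. A separable unital $C^*$-subalgebra of the Calkin algebra is its own double commutant by a theorem of Voiculescu \cite{V}, but $\cT$ is not separable. The Toeplitz algebra of the Bergman space of the ball nevertheless satisfies the double commutant relation \cite{X3}, and so do those of strongly pseudoconvex domains \cite{WX} and of the Fock space \cite{H}. The Hardy space is different: Xia proved that $\cE\neq\cT$, first on the circle \cite{X1} and then on the sphere \cite{X2}. He also gave in \cite{X1} a membership criterion of $\eps$--$\delta$ type, in terms of commutators with symbols of small $BMO$ norm. To our knowledge, there has been no description of $\cE$ that avoids testing such commutators, and it was not known whether $\cE$ is generated by singular integrals.

Our first result is such a description. Let $M$ be the Hardy--Littlewood maximal operator on $\Sph$. If $[A,T_{z_j}]$ is compact for $j=1,\dots,n$, then
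\begin{equation}\label{main}
\max_{b\in QC,\ 0\leq b\leq1}\|[A,T_b]\|_e
=\lim_{\lambda\to\infty}\ \sup_{f\in H^2,\ \|f\|\leq1}\Big(\int_{\{|Af|>\lambda Mf\}}|Af|^2\,d\mu\Big)^{1/2},
\end{equation}
where $\|\cdot\|_e$ is the essential norm; see Theorem \ref{t:main} and Corollary \ref{c:equiv}. Thus $A\in\cE$ exactly when these $n$ commutators are compact and the right side of \eqref{main} vanishes. That singular integrals are controlled by $M$ is a principle going back to Coifman and Fefferman \cite{CF}. Formula \eqref{main} shows that a form of this principle is forced on an arbitrary operator by essential commutation with $QC$. No kernel and no bound outside $L^2$ are assumed. The proof works on any compact Ahlfors regular space, where it also identifies all operators that satisfy the conclusion of Uchiyama's compactness theorem \cite{U} for bounded symbols.

Our second result shows that $\cE$ is not the norm closure of any of the usual classes of operators in harmonic analysis. In Theorem \ref{t:norate} we construct a projection in $\cE$ whose distance is at least $1/2$ from every operator that satisfies the commutator inequality of Coifman, Rochberg, and Weiss \cite{CRW}, and from every operator that is bounded on some $L^p$ with $p\neq2$. The constant $1/2$ is the largest possible for a projection. This contains the strict inclusions of \cite{X1,X2}. Our third result, Theorem \ref{t:distance}, gives projections for which the quantity \eqref{main} is arbitrarily small while the distance to $\cE$ exceeds $1/3$. It implies that $QC$ has a non-inner derivation into the Calkin algebra.

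Several of our tools have precedents. The role of symbols with small $BMO$ norm was recognized in \cite{X1}, and separation of sets by $BMO$ functions goes back to Garnett and Jones \cite{GJ}. The passage between off-diagonal estimates and commutator estimates adapts an argument of \v Spakula and Tikuisis \cite{ST} from coarse geometry. Ozawa \cite{O} used random subspaces to produce quasi-local operators that cannot be approximated by operators of finite propagation. We use random subspaces in a similar role, but of proportional dimension, and we obtain the lower bounds from a trace estimate. The link with the maximal function comes from testing an operator $A$ against the function $\log(M(Af)/Mf)$, whose $BMO$ norm is bounded independently of $A$ and $f$ by a theorem of Coifman and Rochberg \cite{CR}.

Section \ref{S2} fixes notation and recalls the facts we need. In Section \ref{S3} we prove that four seminorms, which measure off-diagonal size, commutator size, and failure of domination by $M$, are equal. Section \ref{S4} identifies their common value with an essential norm. The counterexamples are constructed in Section \ref{S5}, and the consequences are collected in Section \ref{S6}.

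\section{Definitions, Notation, and Background}\label{S2}

Throughout, $(X,d)$ is a compact metric space with more than one point, and $\mu$ is a Borel probability measure such that $\mu(B(x,r))\approx r^\nu$ for $0<r\leq\diam X$, for some $\nu>0$. Balls are open, and $X$ itself is a ball. The main example is $X=\Sph$ with $d(z,w)=|1-\langle z,w\rangle|^{1/2}$ and $\nu=2n$; see \cite[Section 5.1]{R}. For $n=1$ the balls are arcs. Unless we say otherwise, $C$ denotes a constant depending only on $X$ and on the projection $P$ below.

We write $\|\cdot\|$ for the norm of $L^2=L^2(X,\mu)$ and for the operator norm, and we identify a bounded function with its multiplication operator. If the sets $W_k$ are pairwise disjoint, then $1_{W_k}\to0$ strongly, and hence
\begin{equation}\label{hump}
\|S\|_e\geq\limsup_{k\to\infty}\|1_{W_k}S1_{W_k}\|\qquad\text{for }S\in\cB(L^2).
\end{equation}
Let $f_B$ be the mean of $f$ over a ball $B$, and let $Mf(x)=\sup_{B\ni x}|f|_B$. Then $M$ is bounded on $L^2$, $|f|\leq Mf$ almost everywhere, and $Mf\geq\|f\|_{L^1}$. We use the $BMO$ seminorm
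$$\|u\|_*=\sup_B\osc_Bu,\qquad\osc_Bu=\frac1{\mu(B)^2}\int_B\int_B|u(x)-u(y)|\,d\mu(x)\,d\mu(y).$$
It does not increase when $u$ is composed with a $1$-Lipschitz function, such as
$$\rho(t)=\min(1,\max(0,t)),$$
and $\|uv\|_*\leq\|u\|_*+\|v\|_*$ when $|u|,|v|\leq1$. The algebra $QC$ consists of the $b\in L^\infty$ for which $\osc_Bb\to0$ uniformly as the radius of $B$ tends to $0$. On the circle it is the algebra of quasicontinuous functions \cite{S}.

\begin{lemma}\label{l:standard}
There are constants $C_0,\gamma>0$ with the following properties.
\begin{enumerate}
\item We have $\|\log Mf\|_*\leq C_0$ for all nonzero $f\in L^2$, and $\|\log d(\cdot,x)\|_*\leq C_0$ for all $x\in X$.
\item For real $u\in L^\infty$ with $\|u\|_*\leq1$, the weights $e^{2\gamma u}$ have uniformly bounded $A_2$ characteristic, and $\|e^{\gamma u}Mf\|\leq C\|e^{\gamma u}f\|$.
\end{enumerate}
\end{lemma}

These facts are classical. The bound for $\log Mf$ is the theorem of \cite{CR}, whose proof uses only doubling and the weak type $(1,1)$ of $M$. The bound for $\log d(\cdot,x)$ follows from Ahlfors regularity as in $\R^n$. Part (2) combines the John--Nirenberg inequality with Muckenhoupt's theorem; see \cite{Ca,CW} for these results on spaces of homogeneous type. We also need Sarason's approximation lemma \cite{S} in the following form.

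\begin{lemma}\label{l:average}
There are linear maps $\Av_r:L^\infty\to C(X)$, $r>0$, that preserve the inequalities $0\leq b\leq1$, satisfy $\|\Av_rb\|_*\leq C\|b\|_*$, and satisfy $\Av_rb\to b$ almost everywhere as $r\to0$. If $b\in QC$, then $\|b-\Av_rb\|_*\to0$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many balls $B_j$ of radius $r$, take a subordinate continuous partition of unity $\phi_j$, and put $\Av_rb=\sum_jb_{B_j}\phi_j$. This preserves $0\leq b\leq1$ and converges to $b$ at Lebesgue points. Let $m$ be the supremum of $\osc_Bb$ over balls of radius at most $3r$. It remains to show that $\|b-\Av_rb\|_*\leq Cm$.

Each $B_j$ that meets $B(x,r)$ lies in $B(x,3r)$ and has comparable measure. Hence $|\Av_rb-b_{B(x,3r)}|\leq Cm$ on $B(x,r)$. This bounds the oscillation of $b-\Av_rb$ on balls of radius at most $r$. It also shows that the mean of $|b-\Av_rb|$ over any ball of radius $r$ is at most $Cm$. The same then holds for a larger ball $B$, which can be covered by balls of radius $r$ of total measure at most $C\mu(B)$.
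\end{proof}

\begin{definition}\label{d:admissible}
An operator $T\in\cB(L^2)$ is \emph{pseudolocal} if $[T,\phi]$ is compact for every $\phi\in C(X)$. An orthogonal projection $P$ on $L^2$ is \emph{admissible} if it is pseudolocal and
\begin{equation}\label{weighted}
\|e^{\gamma u}Pf\|\leq C\|e^{\gamma u}f\|
\end{equation}
for all $f\in L^2$ and all real $u\in L^\infty$ with $\|u\|_*\leq1$. We then write $\cH=PL^2$ and $T_b=Pb|_{\cH}$. For $A\in\cB(\cH)$ we regard $AP$ as an operator on $L^2$.
\end{definition}

The identity is admissible. So is the projection onto $H^2(\Sph)$. It is pseudolocal by \cite{Co}. It is also a Calder\'on--Zygmund operator for the metric $d$ \cite[Chapter 6]{R}, so its norm on $L^2(w)$ is controlled by the $A_2$ characteristic of $w$; see for instance \cite{AV}. From now on $P$ is a fixed admissible projection.

\begin{definition}\label{d:separated}
Let $R>0$. Measurable sets $E,F\subset X$ are \emph{$R$-separated} if there is a real function $u$ with $\|u\|_*\leq1$ such that $u\leq0$ a.e.\ on $F$ and $u\geq R$ a.e.\ on $E$.
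\end{definition}

After truncation we may assume that $0\leq u\leq R$, and we always do so. Replacing $u$ by $R-u$ shows that the relation is symmetric. The inequality $\osc_Bu\leq1$ gives
\begin{equation}\label{thin}
\min\{\mu(E\cap B),\mu(F\cap B)\}\leq R^{-1/2}\mu(B)\qquad\text{for every ball }B.
\end{equation}

\begin{definition}\label{d:seminorms}
For $T\in\cB(L^2)$ and $A\in\cB(\cH)$, define
\begin{align*}
q_R(T)&=\sup\{\|1_ET1_F\|:E,F\text{ are $R$-separated}\},&q(T)&=\lim_{R\to\infty}q_R(T),\\
\kappa_\delta(T)&=\sup\{\|[T,b]\|:0\leq b\leq1,\ \|b\|_*\leq\delta\},&\kappa(T)&=\lim_{\delta\to0}\kappa_\delta(T),\\
\tau_\lambda(A)&=\sup\{\|1_{\{|Af|>\lambda Mf\}}Af\|:f\in\cH,\ \|f\|\leq1\},&\tau(A)&=\lim_{\lambda\to\infty}\tau_\lambda(A).
\end{align*}
The limits exist by monotonicity. Finally, let $\beta(A)$ be the infimum of the $\eps>0$ for which there is a constant $K$ such that
\begin{equation}\label{form}
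|\langle Af,g\rangle|\leq\eps\|f\|\|g\|+K\int_XMf\,Mg\,d\mu\qquad\text{for all }f,g\in\cH.
\end{equation}
\end{definition}

Clearly $q$ is a seminorm and $q(T^*)=q(T)\leq\|T\|$. If $T$ is compact, then $\|1_GT\|+\|T1_G\|\to0$ uniformly as $\mu(G)\to0$, so $q(T)=0$ by \eqref{thin} with $B=X$. Thus $q$ is invariant under compact perturbations.

\section{Maximal Function and Commutator Estimates}\label{S3}

This section proves that the quantities in Definition \ref{d:seminorms} coincide. The results apply to every bounded operator, and no compactness assumption is involved. We begin with the maximal function.

\begin{theorem}\label{t:maximal}
For every $A\in\cB(\cH)$ we have $q(AP)=\beta(A)=\tau(A)$.
\end{theorem}

\begin{proof}
We show that $q(AP)\leq\beta(A)\leq\tau(A)\leq q(AP)$.

Suppose that \eqref{form} holds. Let $E,F$ be $R$-separated by $u$, and let $f,g\in L^2$ be unit vectors supported in $F$ and $E$, respectively. By Lemma \ref{l:standard}(2) and \eqref{weighted}, applied to $u$ and to $-u$,
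$$\int_XM(Pf)\,M(Pg)\,d\mu\leq\|e^{\gamma u}M(Pf)\|\,\|e^{-\gamma u}M(Pg)\|\leq C\|e^{\gamma u}f\|\,\|e^{-\gamma u}g\|=Ce^{-\gamma R}.$$
Since $\langle APf,g\rangle=\langle APf,Pg\rangle$, we obtain $q_R(AP)\leq\eps+CKe^{-\gamma R}$. Letting $R\to\infty$ gives $q(AP)\leq\beta(A)$.

Next, splitting $X$ according to whether $|Af|>\lambda Mf$ gives
$$|\langle Af,g\rangle|\leq\tau_\lambda(A)\|f\|\|g\|+\lambda\int_XMf\,|g|\,d\mu.$$
As $|g|\leq Mg$, this proves $\beta(A)\leq\tau(A)$.

For the last inequality, let $\lambda>1$, let $f\in\cH$ with $\|f\|\leq1$, and assume that $g=Af\neq0$. Put
$$v=\log\frac{Mg}{Mf},\qquad E=\{|g|>\lambda Mf\},\qquad F=\{v\leq\tfrac12\log\lambda\}.$$
Lemma \ref{l:standard}(1) gives $\|v\|_*\leq2C_0$, and $v>\log\lambda$ a.e.\ on $E$. So $E$ and $F$ are $R$-separated with $R=(\log\lambda)/(4C_0)$. Almost everywhere outside $F$ we have $|f|\leq Mf\leq\lambda^{-1/2}Mg$. Consequently
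$$\|1_Eg\|\leq\|1_EAP(1_Ff)\|+\|A\|\,\|1_{X\setminus F}f\|\leq q_R(AP)+C\lambda^{-1/2}\|A\|^2.$$
The right side does not depend on $f$, and it tends to $q(AP)$ as $\lambda\to\infty$.
\end{proof}

The next proof slices a symbol along its level sets, as in \cite{ST}. We arrange the slices so that no constant is lost.

\begin{theorem}\label{t:slicing}
For every $T\in\cB(L^2)$ we have $q_R(T)\leq\kappa_{1/R}(T)$ and $q(T)=\kappa(T)$.
\end{theorem}

\begin{proof}
If $E,F$ are $R$-separated by $u$, then $b=u/R$ satisfies $0\leq b\leq1$, $\|b\|_*\leq1/R$, and $1_E[T,b]1_F=-1_ET1_F$. This proves the first assertion, and hence $q(T)\leq\kappa(T)$.

Conversely, let $0\leq b\leq1$ with $\|b\|_*\leq\delta$, and let $N$ be a positive integer. Put $p_j=1_{\{b>j/N\}}$ and $e_j=p_j-p_{j+1}$. The function $N^{-1}\sum_{j=0}^{N-1}p_j$ differs from $b$ by at most $1/N$. We write
\begin{align*}
[T,p_j]&=D_j+(1-p_j)Te_j-e_jT(1-p_j),\\
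D_j&=(1-p_j)Tp_{j+1}-p_{j+1}T(1-p_j).
\end{align*}
The two terms of $D_j$ act on orthogonal subspaces and have orthogonal ranges. The sets $\{b\leq j/N\}$ and $\{b>(j+1)/N\}$ are $(N\delta)^{-1}$-separated. Therefore $\|D_j\|\leq q_{1/(N\delta)}(T)$. Since the $e_j$ are mutually orthogonal projections,
$$\Big\|\sum_{j=0}^{N-1}(1-p_j)Te_jf\Big\|\leq\|T\|\sum_{j=0}^{N-1}\|e_jf\|\leq\sqrt N\,\|T\|\|f\|.$$
Taking adjoints gives the same bound for $\sum_je_jT(1-p_j)$. Averaging over $j$, we obtain
$$\kappa_\delta(T)\leq q_{1/(N\delta)}(T)+2N^{-1/2}\|T\|+2N^{-1}\|T\|.$$
Now let $\delta\to0$ and then $N\to\infty$.
\end{proof}

\section{Essential Norms of Commutators}\label{S4}

We now pass from symbols of small $BMO$ norm to a single symbol in $QC$. For pseudolocal operators this can be done without loss, because both the essential norm and the seminorm $q$ can be estimated locally.

\begin{lemma}\label{l:local}
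Let $S\in\cB(L^2)$ be pseudolocal, and let $U_1,\dots,U_m$ be an open cover of $X$. Then
$$\|S\|_e\leq\max_j\|1_{U_j}S1_{U_j}\|\qquad\text{and}\qquad q(S)\leq\max_jq(1_{U_j}S1_{U_j}).$$
\end{lemma}

\begin{proof}
Choose continuous $\phi_j\geq0$ that vanish outside $U_j$ and satisfy $\sum_j\phi_j^2=1$. Then $S-\sum_j\phi_jS\phi_j=\sum_j[S,\phi_j]\phi_j$ is compact. For any operators $S_j$, the Cauchy--Schwarz inequality gives $\|\sum_j\phi_jS_j\phi_j\|\leq\max_j\|S_j\|$. Taking $S_j=1_{U_j}S1_{U_j}$ proves the first inequality. Taking $S_j=1_E1_{U_j}S1_{U_j}1_F$ gives $q_R(\sum_j\phi_jS\phi_j)\leq\max_jq_R(1_{U_j}S1_{U_j})$, which proves the second.
\end{proof}

\begin{theorem}\label{t:essential}
If $T\in\cB(L^2)$ is pseudolocal, then
$$\max\{\|[T,b]\|_e:b\in QC,\ 0\leq b\leq1\}=q(T).$$
The maximum is attained by a function that is continuous outside a single point.
\end{theorem}

\begin{proof}
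Let $b\in QC$ with $0\leq b\leq1$, and let $\delta>0$. By Lemma \ref{l:average} there is a real $a\in C(X)$ with $\|b-a\|_*\leq\delta$. Take a finite open cover $\{U_j\}$ and real constants $t_j$ such that $|a-t_j|\leq\delta$ on $U_j$. The functions $c_j=\rho(b-a+t_j)$ satisfy $0\leq c_j\leq1$ and $\|c_j\|_*\leq\delta$, and $|c_j-b|\leq\delta$ on $U_j$. The operator $[T,b]$ is pseudolocal, since $[[T,b],\phi]=[[T,\phi],b]$. Lemma \ref{l:local} now gives
$$\|[T,b]\|_e\leq\max_j\|[T,c_j]\|+2\delta\|T\|\leq\kappa_\delta(T)+2\delta\|T\|.$$
By Theorem \ref{t:slicing}, $\|[T,b]\|_e\leq q(T)$.

To construct an extremal symbol, we first note that there is a point $x_0$ such that
\begin{equation}\label{point}
q(1_UT1_U)\geq q(T)\qquad\text{for every open }U\ni x_0.
\end{equation}
Otherwise $X$ would have a finite cover by open sets for which \eqref{point} fails, contrary to Lemma \ref{l:local}.

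We claim that for all $r,\eps>0$ there are $0<r'<r/2$ and $h\in C(X)$, vanishing outside $W=B(x_0,r)\setminus B(x_0,r')$, such that
\begin{equation}\label{block}
0\leq h\leq1,\qquad\|h\|_*\leq\eps,\qquad\|1_W[T,h]1_W\|>q(T)-\eps.
\end{equation}
Let $\delta>0$, and for $s>0$ define
$$\chi_s(x)=\rho\Big(\delta\log\frac s{d(x,x_0)}\Big),\qquad\chi_s(x_0)=1.$$
This function is continuous, vanishes outside $B(x_0,s)$, equals $1$ on $B(x_0,se^{-1/\delta})$, and satisfies $\|\chi_s\|_*\leq C_0\delta$. Put $U=B(x_0,re^{-1/\delta})$. By \eqref{point} and Theorem \ref{t:slicing}, we have $\kappa_\delta(1_UT1_U)\geq q(T)$. So there is a function $c$ with $0\leq c\leq1$, $\|c\|_*\leq\delta$, and $\|1_U[T,c]1_U\|>q(T)-\eps$. Consider
$$h_s=\chi_r(1-\chi_s)\Av_sc.$$
Each $h_s$ is continuous, takes values in $[0,1]$, and vanishes near $x_0$ and outside $B(x_0,r)$. Moreover $\|h_s\|_*\leq C\delta$, which is at most $\eps$ if $\delta$ was chosen small enough. As $s\to0$ we have $h_s\to c$ boundedly and a.e.\ on $U$, so $1_U[T,h_s]1_U\to1_U[T,c]1_U$ strongly. The norm is lower semicontinuous under strong convergence. We can therefore fix $h=h_s$ with $\|1_U[T,h]1_U\|>q(T)-\eps$. Finally, $1_W\to1_{B(x_0,r)}\geq1_U$ strongly as $r'\to0$, and so the claim holds for all small $r'$.

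Apply the claim repeatedly, with $\eps=2^{-k}$ at step $k$ and with $r$ equal to the radius $r'$ of the preceding step. This yields functions $h_k$ carried by pairwise disjoint annuli $W_k$ that shrink to $x_0$. The function $b=\sum_kh_k$ satisfies $0\leq b\leq1$ and is continuous outside $x_0$. Its partial sums are continuous and $\|b-\sum_{k\leq m}h_k\|_*\leq2^{-m}$, so $b\in QC$. Since $b=h_k$ on $W_k$, we have $1_{W_k}[T,b]1_{W_k}=1_{W_k}[T,h_k]1_{W_k}$. Then \eqref{hump} and \eqref{block} give $\|[T,b]\|_e\geq q(T)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $P$ be admissible, and let $A\in\cB(\cH)$ be such that $[A,T_\phi]$ is compact for every $\phi\in C(X)$. Then
$$\max\{\|[A,T_b]\|_e:b\in QC,\ 0\leq b\leq1\}=\tau(A)=\beta(A).$$
\end{theorem}

\begin{proof}
The identity $I$ of $\cH$ satisfies $\tau(I)=0$, because $|f|\leq Mf$. Thus $q(P)=0$ by Theorem \ref{t:maximal}. The functions with values in $[0,1]$ span $QC$, so Theorem \ref{t:essential} shows that $[P,b]$ is compact for every $b\in QC$. Hence, for any $A\in\cB(\cH)$ and $b\in QC$, the operator
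\begin{equation}\label{transfer}
[AP,b]-[A,T_b]P=APb(1-P)-(1-P)bAP
\end{equation}
is compact. It follows that $\|[AP,b]\|_e=\|[A,T_b]\|_e$, and in particular our hypothesis says that $AP$ is pseudolocal. Now apply Theorem \ref{t:essential} to $AP$ and use Theorem \ref{t:maximal}.
\end{proof}

\begin{remark}
The definition of $\tau(A)$ involves only $A$, yet $\tau(A^*)=\tau(A)$ because $q$ is invariant under adjoints. This is why no separate condition on $A^*$ appears in Theorem \ref{t:main}.
\end{remark}

\section{Obstructions to Norm Approximation}\label{S5}

Here we construct the projections announced in the introduction. They are direct sums of finite rank projections whose ranges have large dimension but contain no vector concentrated on a small set. The second property makes $q$ small, and the first prevents approximation. We start with a finite-dimensional lemma of Kashin type \cite{K}.

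\begin{lemma}\label{l:random}
Let $0<\alpha\leq1/16$ and $\xi>0$. For all large $N$ there is an orthogonal projection $\Pi$ on $\CC^N$, with real entries and rank $k=\lfloor\alpha N\rfloor$, such that $|\Pi_{ij}|\leq\xi$ for $i\neq j$ and
\begin{equation}\label{spread}
\|1_J\Pi\|\leq2\sqrt\alpha+12(|J|/N)^{1/4}\qquad\text{for all }J\subset\{1,\dots,N\}.
\end{equation}
\end{lemma}

\begin{proof}
We use the following estimates \cite[Theorem II.13]{DS} for an $m\times k$ matrix with independent standard real Gaussian entries. Its norm exceeds $\sqrt m+\sqrt k+t$ with probability at most $e^{-t^2/2}$. If $m\geq k$, its least singular value is below $\sqrt m-\sqrt k-t$ with probability at most $e^{-t^2/2}$.

Let $G$ be such a matrix of size $N\times k$, and let $\Pi$ be the projection onto its range. Outside an event of probability at most $e^{-N/32}$, we have $|Gx|\geq\frac12\sqrt N|x|$ for all $x$. Put $t_m=3(m\log(eN/m))^{1/2}$. There are at most $(eN/m)^m$ sets $J$ of size $m$. Thus, outside an event of probability at most
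$$\sum_{m=1}^N(eN/m)^{-7m/2}\leq\sum_{m\geq1}e^{-7m/2}<\frac1{10},$$
we have $\|1_JG\|\leq\sqrt{|J|}+\sqrt k+t_{|J|}$ for all nonempty $J$. When both estimates hold, $\Pi$ has rank $k$ and, with $s=|J|/N$,
$$\|1_J\Pi\|\leq2N^{-1/2}\|1_JG\|\leq2\sqrt\alpha+8(s\log(e/s))^{1/2}.$$
This gives \eqref{spread}, since $s\log(e/s)\leq2\sqrt s$.

The law of $\Pi$ is invariant under orthogonal conjugation. So for fixed $i$ the vector $(\Pi_{ij})_{j\neq i}$, which has length at most $1$, is rotation invariant in $\R^{N-1}$. Each of its coordinates therefore has sixth moment at most $15(N-1)^{-3}$. The probability that some off-diagonal entry exceeds $\xi$ in modulus is at most $15\xi^{-6}N(N-1)^{-2}$. For large $N$ the three exceptional events have total probability less than $1$.
\end{proof}

\begin{lemma}\label{l:block}
Let $B$ be a ball of radius at most $\diam X$, and let $0<\alpha\leq1/16$, $R\geq1$, and $0<\xi<1$. There is a finite rank orthogonal projection $\Pi=1_B\Pi1_B$ on $L^2$ such that
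\begin{equation}\label{upper}
q_t(\Pi)\leq2\sqrt\alpha+Ct^{-1/16}\qquad\text{for all }t\geq1,
\end{equation}
and such that every $S\in\cB(L^2)$ satisfies
\begin{equation}\label{lower}
2\|1_B(S-\Pi)1_B\|\geq1-5\alpha-2\alpha^{-1}\Delta(S).
\end{equation}
Here $\Delta(S)$ is a nonnegative number that obeys both of the bounds
\begin{equation}\label{Delta}
\Delta(S)\leq q_R(S)+\xi\|S\|,\qquad\Delta(S)\leq C\xi^{2/p-1}\|S\|_{L^p\to L^p}\quad(1<p<2).
\end{equation}
\end{lemma}

\begin{proof}
Write $B=B(x,r_0)$. For small $r$, let $x_1,\dots,x_N$ be a maximal family of points in $B(x,r_0/2)$ at mutual distance at least $2r$. The balls $B_i=B(x_i,r)$ are disjoint subsets of $B$, we have $\mu(B_i)\approx\mu(B)/N$, and $N\to\infty$ as $r\to0$. Put $B_i^*=B(x_i,e^{C_0R}r)$. The function $C_0^{-1}\log(d(\cdot,x_i)/r)$ shows that $B_i$ and $X\setminus B_i^*$ are $R$-separated. By Ahlfors regularity, $B_i^*$ meets at most $L$ of the balls $B_j$, where $L\geq1$ depends on $R$ but not on $r$.

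Take the matrix of Lemma \ref{l:random} with $\xi/\sqrt L$ in place of $\xi$. We choose $r$ so small that its rank satisfies $k\geq\alpha N/2$ and, by \eqref{spread}, $\Pi_{ii}=\|1_{\{i\}}\Pi\|^2\leq5\alpha$ for all $i$. Let $\Pi$ act by this matrix on the span of the orthonormal functions $e_i=\mu(B_i)^{-1/2}1_{B_i}$, and as zero on its orthogonal complement.

Let $E,F$ be $t$-separated. By \eqref{thin} and the self-adjointness of $\Pi$, we may assume in estimating $\|1_E\Pi1_F\|$ that $\mu(E\cap B)\leq t^{-1/2}\mu(B)$. The densities $\sigma_i=\mu(E\cap B_i)/\mu(B_i)$ then have sum at most $CNt^{-1/2}$. So the set $J=\{i:\sigma_i>t^{-1/4}\}$ has at most $CNt^{-1/4}$ elements. For a unit vector $v=\sum_iv_ie_i$ in the range of $\Pi$,
$$\|1_Ev\|^2=\sum_i\sigma_i|v_i|^2\leq t^{-1/4}+\sum_{i\in J}|v_i|^2.$$
Together with \eqref{spread}, this proves \eqref{upper}.

Put $h_i=\Pi e_i-\Pi_{ii}e_i=\sum_{j\neq i}\Pi_{ij}e_j$, and define $\Delta(S)=\max_i|\langle Se_i,h_i\rangle|$. Let $\eps=\|1_B(S-\Pi)1_B\|$. We compute the trace of $\Pi S$ in two ways. An orthonormal basis of the range of $\Pi$ gives $|\tr(\Pi S)|\geq k(1-\eps)$. On the other hand, $\sum_i\Pi_{ii}=k$ and $|\langle Se_i,e_i\rangle|\leq\eps+5\alpha$, so
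$$|\tr(\Pi S)|=\Big|\sum_i\Pi_{ii}\langle Se_i,e_i\rangle+\sum_i\langle Se_i,h_i\rangle\Big|\leq k(\eps+5\alpha)+N\Delta(S).$$
Since $N/k\leq2/\alpha$, we obtain \eqref{lower}.

It remains to prove \eqref{Delta}. The terms of $h_i$ for which $B_j$ meets $B_i^*$ add up to a function of norm at most $\xi$. The remaining terms add up to a function of norm at most $1$ supported outside $B_i^*$. This gives the first bound. For the second, the measures $\mu(B_j)$ are comparable and $\sum_j\Pi_{ij}^2\leq1$, so
$$\|e_i\|_{L^p}\|h_i\|_{L^{p'}}\leq C\Big(\sum_{j\neq i}|\Pi_{ij}|^{p'}\Big)^{1/p'}\leq C\xi^{1-2/p'}=C\xi^{2/p-1}.$$
H\"older's inequality completes the proof.
\end{proof}

For the rest of this section, $X=\Sph$ and $\cH=H^2$. The next lemma moves these projections into the Hardy space and adds them.

\begin{lemma}\label{l:sum}
Let $1/(16m)\leq\alpha_m\leq1/16$ with $\alpha_m\to\alpha$, and let $R_m\geq1$. There is an orthogonal projection $A$ on $H^2$ with the following properties.
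\begin{enumerate}
\item $[A,T_\phi]$ is compact for every $\phi\in C(\Sph)$, and $\tau(A)\leq2\sqrt\alpha$.
\item Let $S\in\cB(L^2)$. If $q_{R_m}(S)/\alpha_m\to0$, or if $S$ is bounded on $L^p$ for some $p\in(1,\infty)\setminus\{2\}$, then $\|AP-S\|_e\geq(1-5\alpha)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose pairwise disjoint balls $B_m$ whose radii tend to $0$. Let $\Pi_m$ and $\Delta_m$ be given by Lemma \ref{l:block} for $B_m$, $\alpha_m$, $R_m$, and $\xi=e^{-m}$.

Let $\theta$ be a nonconstant inner function. For $n=1$ take $\theta(z)=z$, and for $n\geq2$ use Aleksandrov's theorem \cite{A} that such functions exist. The powers $\theta^j$ tend to $0$ pointwise in the ball, hence weakly in $H^2$. For $\phi\in C(\Sph)$ the operator $[\phi,P]$ is compact, so
$$(1-P)(\theta^j\phi)=[\phi,P]\theta^j\to0\qquad\text{in }L^2.$$
As $|\theta|=1$ a.e., the convergence of the left side extends by density to all $\phi\in L^2$. Since $\Pi_m$ has finite rank, there is a power $\theta_m$ of $\theta$ such that $\Pi_m'=\theta_m\Pi_m\overline{\theta_m}$ satisfies $\|(1-P)\Pi_m'\|\leq2^{-m}$.

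The orthogonal sum $T=\sum_m\Pi_m'$ is a projection, and $(1-P)T$ is compact. So $T-PTP$ is compact, and the compression of $T$ to $H^2$ is self-adjoint with essential spectrum in $\{0,1\}$. Let $A$ be its spectral projection for the interval $(1/2,1]$. Then $AP-T$ is compact.

For $\phi\in C(\Sph)$, the commutator $[T,\phi]$ is the orthogonal sum of the finite rank operators $[\Pi_m',\phi]$, whose norms tend to $0$. Hence $AP$ is pseudolocal, and $[A,T_\phi]$ is compact by \eqref{transfer}. Conjugation by a unimodular function does not change $q_t$, and $1_ET1_F$ is the orthogonal sum of the $1_E\Pi_m'1_F$. Removing finitely many summands from $T$ does not change $q(T)$. Thus \eqref{upper} gives $q(T)\leq2\sup_{m\geq m_0}\sqrt{\alpha_m}$ for every $m_0$. Since $\tau(A)=q(AP)=q(T)$, this proves (1).

For (2), put $S_m=\overline{\theta_m}S\theta_m$. This operator has the same seminorms $q_R$ and the same $L^p$ norms as $S$. By \eqref{hump} and \eqref{lower},
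$$2\|AP-S\|_e\geq\limsup_{m\to\infty}2\|1_{B_m}(S_m-\Pi_m)1_{B_m}\|\geq1-5\alpha-2\limsup_{m\to\infty}\frac{\Delta_m(S_m)}{\alpha_m}.$$
Recall that $\alpha_m^{-1}\leq16m$. By \eqref{Delta}, the last term vanishes if $q_{R_m}(S)/\alpha_m\to0$, and also if $S$ is bounded on $L^p$ with $1<p<2$. If $p>2$, apply this to $S^*$ and use that $AP$ is self-adjoint.
\end{proof}

\begin{theorem}\label{t:norate}
Let $\omega:(0,1]\to(0,\infty)$ satisfy $\omega(\delta)\to0$ as $\delta\to0$. There is an orthogonal projection $A\in\cE$ such that $\|AP-S\|_e\geq1/2$ whenever $S\in\cB(L^2)$ has one of the following properties:
\begin{enumerate}
\item $\kappa_\delta(S)=O(\omega(\delta))$ as $\delta\to0$;
\item $S$ is bounded on $L^p$ for some $p\in(1,\infty)\setminus\{2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:sum} with $\alpha_m=1/(16m)$ and with $R_m\geq m$ so large that $\omega(1/R_m)\leq\alpha_m^2$. Then $\tau(A)=0$, so $A\in\cE$ by Theorem \ref{t:main}. In case (1), Theorem \ref{t:slicing} gives $q_{R_m}(S)\leq\kappa_{1/R_m}(S)=O(\alpha_m^2)$. Hence Lemma \ref{l:sum}(2) applies in both cases.
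\end{proof}

\begin{theorem}\label{t:distance}
For every $0<\alpha\leq1/16$ there is an orthogonal projection $A$ on $H^2$ such that $[A,T_\phi]$ is compact for all $\phi\in C(\Sph)$,
$$\max_{b\in QC,\ 0\leq b\leq1}\|[A,T_b]\|_e\leq2\sqrt\alpha,\qquad\text{and}\qquad\dist(A,\cE)\geq\frac{1-5\alpha}2>\frac13.$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:sum} with $\alpha_m=\max(\alpha,1/(16m))$ and $R_m=m$. The commutator bound follows from Theorem \ref{t:main}. If $A'\in\cE$, then $q(A'P)=0$ by Theorems \ref{t:main} and \ref{t:maximal}. So Lemma \ref{l:sum}(2) applies to $S=A'P$, and $\|A-A'\|\geq(1-5\alpha)/2$.
\end{proof}

\section{Applications}\label{S6}

\subsection{Equivalent Conditions on the Hardy Space}

On the sphere, continuous symbols can be replaced by the coordinate functions. This gives the description of the double commutant in its final form.

\begin{corollary}\label{c:equiv}
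Let $A\in\cB(H^2)$. If $[A,T_{z_j}]$ is compact for $j=1,\dots,n$, then \eqref{main} holds. Moreover, $A\in\cE$ if and only if these commutators are compact and one of the following equivalent conditions is satisfied.
\begin{enumerate}
\item For every $\eps>0$ there is a $\lambda$ such that
$$\int_{\{|Af|>\lambda Mf\}}|Af|^2\,d\mu\leq\eps\|f\|^2\qquad\text{for all }f\in H^2.$$
\item For every $\eps>0$ there is a $K$ such that \eqref{form} holds.
\item There is an unbounded nondecreasing $\Psi:[0,\infty)\to[0,\infty)$ such that
$$\int_\Sph|Af|^2\,\Psi\Big(\frac{|Af|}{Mf}\Big)\,d\mu\leq\|f\|^2\qquad\text{for all nonzero }f\in H^2.$$
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\pi$ be the quotient map onto the Calkin algebra. Since $P$ is pseudolocal, $\phi\mapsto\pi(T_\phi)$ is a $*$-homomorphism on $C(\Sph)$. If $\pi(A)$ commutes with the normal elements $\pi(T_{z_j})$, then it commutes with their adjoints by Fuglede's theorem. By the Stone--Weierstrass theorem it commutes with every $\pi(T_\phi)$. So Theorem \ref{t:main} gives \eqref{main}, and shows that in this case $A\in\cE$ if and only if $\tau(A)=0$.

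Conditions (1) and (2) say that $\tau(A)=0$ and $\beta(A)=0$, and they are equivalent by Theorem \ref{t:maximal}. If (1) holds, choose $\lambda_k\to\infty$ with $\tau_{\lambda_k}(A)^2\leq2^{-k}$. Then (3) holds with $\Psi=\sum_{k\geq1}1_{(\lambda_k,\infty)}$. Conversely, (3) gives $\Psi(\lambda)\tau_\lambda(A)^2\leq1$.
\end{proof}

\begin{example}
Neither half of the criterion implies the other. The projections of Theorem \ref{t:distance} essentially commute with the shifts but do not belong to $\cE$. In the other direction, let $n=1$ and $Af=\sum_{k\geq1}\widehat f(2^k)z^{2^k}$. The inequalities of Paley and Zygmund for lacunary series \cite{Z} give $\|Af\|_{L^4}\leq C\|f\|_{L^1}$ for $f\in H^2$. As $Mf\geq\|f\|_{L^1}$, Chebyshev's inequality yields $\tau_\lambda(A)\leq C/\lambda$. However, $[A,T_z]z^{2^k}=-z^{2^k+1}$, so $[A,T_z]$ is not compact.
\end{example}

\subsection{Singular Integral Operators}

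Uchiyama \cite{U} characterized the symbols that have compact commutator with a given singular integral. Taking $P$ to be the identity in Theorem \ref{t:main} characterizes the operators instead.

\begin{corollary}\label{c:L2}
An operator $T\in\cB(L^2(X,\mu))$ has compact commutator with every bounded $VMO$ function if and only if it is pseudolocal and
$$\lim_{\lambda\to\infty}\ \sup_{\|f\|\leq1}\int_{\{|Tf|>\lambda Mf\}}|Tf|^2\,d\mu=0.$$
\end{corollary}

Calder\'on--Zygmund operators have compact commutators with $VMO$ functions \cite{U,KL}, so on the sphere their compressions to $H^2$ lie in $\cE$. They do not generate it.

\begin{corollary}\label{c:CZ}
Let $\cC$ be the $C^*$-algebra on $L^2(\Sph)$ generated by $L^\infty$, the compact operators, and all Calder\'on--Zygmund operators for the metric $d$. There is an orthogonal projection $A\in\cE$ with $\dist(AP,\cC)=\dist(A,\cT)=1/2$.
\end{corollary}

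\begin{proof}
Take $A$ from Theorem \ref{t:norate} with $\omega(\delta)=\delta$. By the Leibniz rule, the operators $S$ with $\kappa_\delta(S)=O(\delta)$ form a $*$-algebra. It contains $L^\infty$. It also contains every Calder\'on--Zygmund operator $S$, since $\|[S,b]\|\leq C_S\|b\|_*$ \cite{CRW,KL}. So every element of $\cC$ is a norm limit of compact perturbations of such operators, and $\dist(AP,\cC)\geq1/2$. Since $\cT P\subset\cC$, we conclude that
$$\tfrac12\leq\dist(AP,\cC)\leq\dist(A,\cT)\leq\|A-\tfrac12I\|=\tfrac12,$$
as required.
\end{proof}

\subsection{Derivations into the Calkin Algebra}

Let $\cQ$ be the Calkin algebra of $H^2$. Since $[P,b]$ is compact for $b\in QC$, the map $b\mapsto\pi(T_b)$ is a $*$-homomorphism on $QC$, and it makes $\cQ$ a $QC$-bimodule. Choi, Farah, and Ozawa \cite{CFO} constructed nontrivial bounded cocycles of uncountable abelian groups in corona algebras by set-theoretic methods. Theorem \ref{t:distance} shows that a similar obstruction is present in classical Toeplitz theory.

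\begin{corollary}\label{c:derivation}
There is a bounded derivation $D:QC\to\cQ$ that vanishes on $C(\Sph)$ and is a norm limit of inner derivations, but is not inner.
\end{corollary}

\begin{proof}
For $a\in\cQ$ let $D_a(b)=[a,\pi(T_b)]$. Let $\cP$ be the closed subspace of those $a$ for which $D_a$ vanishes on $C(\Sph)$. The bounded linear map $a\mapsto D_a$, from $\cP$ to the Banach space of bounded derivations that vanish on $C(\Sph)$, has kernel $\pi(\cE)$. Every $b$ in the unit ball of $QC$ has the form $(2b_1-1)+i(2b_2-1)$ with $b_1,b_2\in QC$ taking values in $[0,1]$. The projections of Theorem \ref{t:distance} therefore satisfy $\|D_{\pi(A)}\|\leq8\sqrt\alpha$. On the other hand $\dist(\pi(A),\pi(\cE))>1/3$, because $\cE$ contains the compact operators. By the open mapping theorem, the range of our map is not closed.

Let $D$ lie in the closure of the range but not in the range. If $D=D_a$ for some $a\in\cQ$, then $a\in\cP$, since $D$ vanishes on $C(\Sph)$. This contradicts the choice of $D$.
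\end{proof}

\end{document}
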